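# A short proof of efficiency and equilibrium for GAI auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engel and Wellman showed that their multiattribute auction for generalized additive independent (GAI) preferences loses at most $(e+2)\varepsilon$ of the optimal surplus under straightforward bidding, and that straightforward bidding is a $(3e+5)\varepsilon$ ex-post Nash equilibrium. Here $\varepsilon$ is the price step and $e$ is the largest number of edges in a component of the GAI forest. We give a short, self-contained proof of both statements for the same auction. The combinatorial part is one double-counting identity, and the incentive part is a direct comparison of profits. The proof also lowers the equilibrium error to $(2e+3)\varepsilon$.

## 1. Previous work and what is new

Parkes and Kalagnanam [2] designed iterative multiattribute procurement auctions with either additive or unstructured prices. They obtained incentive guarantees by comparison with the Vickrey–Clarke–Groves (VCG) mechanism. Engel and Wellman [1] extended this design to prices on $g$ overlapping clusters of attributes. For a truthful buyer, their main result has three parts.

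- **Efficiency.** Straightforward bidding loses at most $(g+1)\varepsilon$ of the optimal surplus, or $(e+2)\varepsilon$ with a componentwise pricing rule (their Theorems 10 and 12).
- **Payments.** The payment is within $(e+2)\varepsilon$ of a VCG price (their Lemma 13).
- **Equilibrium.** No seller gains more than $(3e+5)\varepsilon$ by deviating (their Theorem 14).

We know of no later proof of these results. The proof in [1] uses fifteen auxiliary lemmas and corollaries and has two substantial steps. We replace both.

**Combining near-optimal configurations.** One must show that a configuration assembled from pieces of near-optimal configurations is itself near-optimal. In [1, Appendix B.1] this is proved by contradiction. That proof tracks the source of each piece, defines a trimming operation, proves its consistency, bounds its error using a further hybrid configuration, and iterates it in depth-first order. We use an exact identity instead (Lemma 1), which needs no induction, ordering or error estimate.

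**Bounding deviations.** In [1, Appendix B.4] a deviation is simulated by a fictitious cost function. The auction is rerun with that cost, the deviator is shown to win again, and VCG truthfulness is invoked. We need none of these steps, because a payment bound valid for every strategy of the winner already bounds her profit. This also gives the better constant.

We also treat trees and forests in a single argument.

Several ingredients are inherited. The invariance of the buyer's maximum profit, and the addition of buyer and seller profits to bound surplus, are from [1] and are reproved here. Exchanging two configurations across one separator is standard and is used in [1, Lemma B.2]. The "nodes minus edges" shape of Lemma 1 is that of the max-marginal factorization on junction trees [3, 4]. That factorization would give another route to the combining step, at the cost of importing the junction-tree theorem. Lemma 1 involves no maximization, and our proof invokes no outside result.

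## 2. The auction and the theorem

### The model

The set $\Theta$ of *configurations* is a product of finitely many finite, nonempty attribute domains. The attributes are covered by *bags* $I_1,\dots,I_g$, indexed by the nodes of a forest. The forest has the *running intersection property*: the nodes whose bags contain any given attribute form a connected subtree. Every component $C$ has $|C|\le e+1$ nodes. The *piece* of $x\in\Theta$ at node $r$ is its restriction $x_r$ to $I_r$.

The buyer truthfully reports the value function
$$u(x)=\sum_{r=1}^g f_r(x_r).$$
Each of finitely many sellers has an arbitrary cost function $c_i:\Theta\to\mathbb R$. A seller's profit is her payment minus her cost if she trades, and zero otherwise. Write $a^+=\max(a,0)$ and
$$\sigma_i=u-c_i,\qquad s_i=\max_x\sigma_i(x),\qquad S=\max_i s_i^+,\qquad S_{-i}=\max_{j\ne i}s_j^+,$$
where an empty maximum is $0$. Thus $S$ is the optimal surplus, and $S_{-i}$ is the optimal surplus without seller $i$.

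### The auction

This is the auction of [1, Section 4.2 and Definition 15]. Fix $\varepsilon>0$ and put $\delta=\varepsilon/g$. Every piece has a price $p_r(x_r)$, initially greater than $f_r(x_r)$. At the current prices, let
$$p(x)=\sum_r p_r(x_r),\qquad \pi_C(x)=\sum_{r\in C}\bigl(f_r(x_r)-p_r(x_r)\bigr),\qquad \pi=u-p=\sum_C\pi_C .$$
A piece at a node $r\in C$ is *preferred* if it equals $y_r$ for some configuration $y$ with
$$\pi_C(y)\ge\max\pi_C-|C|\delta. \tag{1}$$
A configuration is *preferred* if all its pieces are.

**Phase A.** In each round, every remaining seller submits a set of pieces. Her *full bids* are the configurations all of whose pieces she has submitted. A seller with no full bid leaves permanently. Then:

- If nobody remains, the auction ends without trade.
- If every remaining seller has a preferred full bid, these sellers become the *finalists* and Phase B begins.
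- Otherwise, the price of each submitted piece that is not preferred falls by $\delta$.

**Phase B.** The prices $p$ are frozen. Each finalist $i$ is assigned a configuration $\eta_i$ that maximizes $\pi$ among her last full bids. A discount $\Delta$ starts at $0$. While at least two sellers remain, $\Delta$ rises by $\varepsilon$, and each of them either stays at price $p(\eta_i)-\Delta$ or leaves permanently.

The winner $w$ is the last seller remaining. If the last sellers leave together, one of them wins, and our proof works for any choice. The winner supplies $\eta_w$ at the price
$$P=\min\{p(\eta_w)-\Delta,\ u(\eta_w)\}.$$
If $u(\eta_w)<p(\eta_w)-\Delta$, we say that the price is *capped*. In that case she may decline, and then there is no trade. The realized surplus $W$ is $\sigma_w(\eta_w)$ if there is a trade and $0$ otherwise.

**Straightforward bidding.** In Phase A, a *straightforward* seller leaves if $\max(p-c_i)<0$. Otherwise she submits the pieces of one maximizer of $p-c_i$. In Phase B, and when offered a capped price, she accepts exactly when the price covers her cost.

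### The result

**Theorem.** *Suppose that at most one seller is not straightforward. Then the auction terminates, and the following hold.*

**(a) Efficiency.** *If all sellers are straightforward, then $W\ge S-(e+2)\varepsilon$.*

**(b) Payments.** *If there is a winner $w$ and all her rivals are straightforward, then*
$$-(e+2)\varepsilon\ \le\ P-\bigl(u(\eta_w)-S_{-w}\bigr)\ \le\ (e+1)\varepsilon .$$

**(c) Equilibrium.** *For every profile of costs, a seller whose rivals are straightforward gains at most $(2e+3)\varepsilon$ by deviating from straightforward bidding.*

Part (a) is Theorem 12 of [1], part (b) gives their payment estimate, and part (c) strengthens their Theorem 14.

Their Theorem 10 concerns the rule with $\pi(y)\ge\max\pi-\varepsilon$ in place of (1). To obtain it, add edges joining the forest into a single tree. This preserves running intersection, turns (1) into that rule, and gives $e+2=g+1$.

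## 3. Proof

Throughout, put $\kappa=(e+1)\varepsilon$.

### 3.1 An exchange identity

**Lemma 1.** *Let $C$ be a component and $x$ a configuration. For each $r\in C$, let $y^r$ be a configuration that agrees with $x$ on $I_r$. Then there are configurations $z^{rt}$, one for each edge $rt$ of $C$, such that*
$$\pi_C(x)+\sum_{\text{edges }rt}\pi_C(z^{rt})=\sum_{r\in C}\pi_C(y^r). \tag{2}$$

*Proof.* Deleting the edge $rt$ splits $C$ into two sides. Let $z^{rt}$ agree with $y^t$ on the bags on $r$'s side, and with $y^r$ on the bags on $t$'s side. Set any other attributes arbitrarily. There is no conflict: an attribute occurring on both sides lies in $I_r\cap I_t$, where both $y^r$ and $y^t$ agree with $x$.

Fix a node $q\in C$. On $I_q$, the configuration $x$ agrees with $y^q$, and $z^{rt}$ agrees with $y^v$, where $v$ is the endpoint of $rt$ farther from $q$. Every node other than $q$ is the farther endpoint of exactly one edge. So the same pieces at $q$ occur on both sides of (2), with the same multiplicities. Apply $f_q-p_q$ and sum over $q$. ∎

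For example, on the path $1-2-3$ the pieces come from the following configurations. Each column is a permutation of $y^1,y^2,y^3$.

| | bag 1 | bag 2 | bag 3 |
|---|---|---|---|
| $x$ | $y^1$ | $y^2$ | $y^3$ |
| $z^{12}$ | $y^2$ | $y^1$ | $y^1$ |
| $z^{23}$ | $y^3$ | $y^3$ | $y^2$ |

### 3.2 Phase A

**Lemma 2.** *Whatever the sellers do, Phase A ends. There is a constant $B<0$ such that $\pi\le B$ in every round and $\pi(\eta_i)\ge B-\kappa$ for every finalist $i$.*

*Proof.* Prices only fall. If a round raises $\pi_C(y)$, then some piece of $y$ in $C$ was not preferred, so $y$ violated (1). The rise is at most $|C|\delta$. Hence $B_C=\max\pi_C$ never changes. Put $B=\sum_C B_C$. Then $\pi\le B$ always, and $B<0$ by the choice of initial prices.

Every round but the last cuts some price, and so raises $\sum_{x\in\Theta}\pi(x)$ by at least $\delta$. This sum stays negative, so the phase ends.

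Let $x$ be preferred. For each $r\in C$, choose $y^r$ satisfying (1) and agreeing with $x$ on $I_r$. Since $C$ has $|C|-1$ edges, (2) gives
$$\pi_C(x)\ \ge\ |C|\bigl(B_C-|C|\delta\bigr)-(|C|-1)B_C\ =\ B_C-|C|^2\delta .$$
Now $\sum_C|C|^2\delta\le(e+1)g\delta=\kappa$, so $\pi(x)\ge B-\kappa$. Each finalist $i$ has a preferred full bid $x$, and $\pi(\eta_i)\ge\pi(x)$. ∎

### 3.3 Proof of the theorem

For a straightforward seller $i$, let $m_i=\max(p-c_i)$ in her last round of Phase A. She is a finalist exactly when $m_i\ge0$, and then this maximum is attained at $\eta_i$. Since $\sigma_i=\pi+(p-c_i)$, Lemma 2 gives
$$s_i\le B+m_i,\qquad\text{and for finalists}\qquad B+m_i\le\sigma_i(\eta_i)+\kappa. \tag{3}$$
A straightforward finalist accepts precisely the discounts $\Delta\le m_i$. As at most one seller is not straightforward, Phase B ends.

Suppose that there is a winner $w$. Let $\Delta$ be the final discount and put $L=B+\Delta$. Call a seller a *contender* if she entered the last round of Phase B or was the only finalist. The winner is a contender, and if $\Delta>0$ there is another one. A straightforward loser has $m_j<\Delta$, and a straightforward contender has $m_j\ge\Delta-\varepsilon$. By (3),
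$$s_j<L\quad\text{for every straightforward loser }j, \tag{4}$$
$$L\le\sigma_j(\eta_j)+\kappa+\varepsilon\quad\text{for every straightforward contender }j. \tag{5}$$

**Payments.** If the winner's rivals are straightforward, then
$$S_{-w}\le L^+\le S_{-w}+\kappa+\varepsilon. \tag{6}$$
The left inequality follows from (4). For the right one, apply (5) to a rival contender if $\Delta>0$, and use $L=B<0$ if $\Delta=0$.

By Lemma 2, the quantity $u(\eta_w)-P=(\pi(\eta_w)+\Delta)^+$ lies between $L^+-\kappa$ and $L^+$. Hence
$$S_{-w}-\kappa\ \le\ u(\eta_w)-P\ \le\ S_{-w}+\kappa+\varepsilon, \tag{7}$$
which is (b).

**Efficiency.** Let all sellers be straightforward. If there is no finalist, then every $s_i<0$ by (3), and $W=S=0$.

Otherwise the winner declines only if $\sigma_w(\eta_w)<0$, so $W\ge\sigma_w(\eta_w)$. This is at least $s_w-\kappa$ by (3). It is at least $s_j-\kappa-\varepsilon$ for every $j\ne w$ by (4) and (5).

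Also, the winner's profit is
$$\sigma_w(\eta_w)^+\ \text{ if the price is capped},\qquad m_w-\Delta\ge-\varepsilon\ \text{ otherwise}. \tag{8}$$
The buyer's profit is nonnegative, so $W\ge-\varepsilon$. Together these bounds give $W\ge S-\kappa-\varepsilon$, which is (a).

**Equilibrium.** Fix a seller $i$ with straightforward rivals. Put
$$V=S-S_{-i}=(s_i-S_{-i})^+,$$
which does not depend on how anyone bids.

*Every strategy earns at most $V+\kappa$.* If she does not trade, she earns $0$. If she trades, then by (7) she earns
$$\sigma_i(\eta_i)-\bigl(u(\eta_i)-P\bigr)\le s_i-S_{-i}+\kappa .$$

*Straightforward bidding earns at least $V-\kappa-\varepsilon$.* There are three cases.

- If she does not win, she earns $0$. Since $W\le S_{-i}$, part (a) gives $V\le\kappa+\varepsilon$.
- If she wins at a capped price, then by (8) and (3) she earns at least $(s_i-\kappa)^+\ge V-\kappa$.
- Otherwise she earns $m_i-\Delta$. This is at least $-\varepsilon$ by (8). By (3) and (6), it is also at least $s_i-L\ge s_i-S_{-i}-\kappa-\varepsilon$.

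So a deviation gains at most $2\kappa+\varepsilon=(2e+3)\varepsilon$, which is (c). ∎

## 4. Two remarks on conventions

**Simultaneous exits.** We followed [1] in using the final discount even when the last sellers leave together. One might instead use the last discount they accepted, $\Delta-\varepsilon$. This raises $P$ by at most $\varepsilon$ and raises the uncapped profit in (8) by $\varepsilon$. The only bound that weakens is the lower bound on $u(\eta_w)-P$, by $\varepsilon$. Thus (a) is unchanged, (b) holds with $(e+2)\varepsilon$ on both sides, and (c) holds with $(2e+4)\varepsilon$. The guarantees of [1] follow under either convention.

**The payment benchmark.** Part (b) compares $P$ with $u(\eta_w)-S_{-w}$. This is the comparison established in [1, (B.2) and (B.4)]. Their Definition 16 writes the value of an exactly optimal configuration in place of $u(\eta_w)$, but the delivered configuration must be used.

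For example, take one two-valued attribute, one seller, $\varepsilon=1$, $u=(10,1000)$, $c=(5,995.5)$ and initial prices $(11,1002)$. The seller supplies the second configuration for $1000$, while the optimal configuration has value $10$.

## Appendix. The decomposition of the buyer's value

The auction takes $u=\sum_r f_r$ as input, so the proof above does not need this appendix. Engel and Wellman also derive such a decomposition from independence conditions (their Theorem 3). For completeness we prove it by the classical argument behind the Hammersley–Clifford theorem [5, 6]. We claim no novelty here.

Let $G$ be a graph on the attributes, with maximal cliques $I_1,\dots,I_g$. Assume that for distinct nonadjacent $a,b$, the effect on $u$ of changing $a$ does not depend on $b$ when all other attributes are fixed. Fix a reference configuration, and let $u[I]$ denote $u$ with the attributes outside $I$ reset to their reference values. The claim is that
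$$u=\sum_{r=1}^g f_r,\qquad\text{where}\quad f_r=\sum_{J\subseteq\{1,\dots,r-1\}}(-1)^{|J|}\,u\Bigl[I_r\cap\bigcap_{j\in J}I_j\Bigr].$$

Let $R_a$ be the operator on functions that resets attribute $a$. These operators are commuting idempotents. With $Q_r=\prod_{a\notin I_r}R_a$ we have $f_r=Q_r\prod_{j<r}(1-Q_j)u$. Telescoping gives
$$u-\sum_r f_r=\prod_r(1-Q_r)\,u .$$
Expand $u=\sum_K u_K$ over sets $K$ of attributes, where
$$u_K=\prod_{a\in K}(1-R_a)\prod_{a\notin K}R_a\,u .$$
If $K$ contains distinct nonadjacent $a,b$, then $u_K=0$, because $(1-R_a)(1-R_b)u=0$. Otherwise $K\subseteq I_r$ for some $r$, and then $(1-Q_r)u_K=0$. So $\prod_r(1-Q_r)u=0$. ∎
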